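\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem*{theorema}{Theorem A}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations without symbolic dynamics]{Large deviations of homological growth rates\\ without symbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jaerisch and Takahasi on large deviations of homological growth rates for hyperbolic surfaces of finite area, with or without cusps. Counting walls reduces the problem to orbital sums, to which the G\"artner-Ellis theorem applies. The regularity of the rate function is read off from one transfer operator on the circle. No Markov partition, induced map or multifractal analysis is used.
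\end{abstract}

\section{Introduction}

Fix a finitely generated Fuchsian group $G$ of the first kind in the Poincar\'e disc $(\mathbb D,d)$, and a closed, convex, locally finite fundamental domain $R$ having $0$ as an interior point. For $g\in G$ write $\bar g=g^{-1}$ and $\ell(g)=d(0,g0)$, and let $|g|$ be the word length with respect to the set $G_R$ of side-pairings. This paper concerns the distribution of the ratio $\ell(g)/|g|$ along geodesics.

We assume that $R$ has {\it even corners}, that is, $G\partial R$ is a union of complete geodesics. This is one of the conditions that define the {\it admissible} domains of \cite{JT23}, and we shall not need the others. Let $\mathscr R$ be the set of oriented complete geodesics that meet the interior of $R$. A geodesic $\gamma\in\mathscr R$, pushed slightly to the right at any vertex it hits, passes through $R,g_0R,g_0g_1R,\ldots$ in turn, where $g_i\in G_R$. This {\it cutting sequence} $g_0,g_1,\ldots$ is infinite when the positive endpoint $\gamma^+$ lies in the conical limit set $\Lambda_c$. For such $\gamma$ put $t_n(\gamma)=\ell(g_0\cdots g_{n-1})$. The extreme values of the {\it homological growth rate} $t_n(\gamma)/n$ are
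\[
\alpha_-=\inf_{\gamma}\liminf_{n\to\infty}\frac{t_n(\gamma)}{n}
\quad\text{and}\quad
\alpha_+=\sup_{\gamma}\limsup_{n\to\infty}\frac{t_n(\gamma)}{n}.
\]
We want to estimate the Lebesgue measure $|\cdot|$ of the sets
\[
\mathscr H_n(A)=\{\gamma^+\colon\gamma\in\mathscr R,\ \gamma^+\in\Lambda_c,\ t_n(\gamma)/n\in A\},\qquad A\subset\mathbb R .
\]
The answer involves the {\it pressure function}
\[
P(\beta)=\lim_{n\to\infty}\frac1n\log Z_n(\beta),\qquad Z_n(\beta)=\sum_{|g|=n}e^{-\beta\ell(g)} .
\]
We shall see that $P$ exists and is differentiable, and that $\alpha_G=-P'(1)$ is the growth rate for almost every endpoint. The following is the main theorem of Jaerisch and Takahasi \cite{JT23}.

\begin{theorema}
Let $G$ be a finitely generated Fuchsian group of the first kind whose fundamental domain $R$ has even corners. Then $\alpha_-<\alpha_+$, and the function $I\colon\mathbb R\to[0,+\infty]$ given by
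\begin{equation}\label{rate}
I(\alpha)=\sup_{\beta\in\mathbb R}\,\bigl((1-\beta)\alpha-P(\beta)\bigr)
\end{equation}
satisfies the following.
\begin{itemize}
\item[(a)] If $A$ is a non-degenerate interval that meets $(\alpha_-,\alpha_+)$, then
\[\lim_{n\to\infty}\frac1n\log|\mathscr H_n(A)|=-\inf_{\alpha\in A}I(\alpha).\]
\item[(b)] The function $I$ is finite exactly on $[\alpha_-,\alpha_+]$, is continuous there, and vanishes at $\alpha_G$. On $(\alpha_-,\alpha_+)$ it is analytic and $I''>0$. As $\alpha\nearrow\alpha_+$, $I'(\alpha)$ tends to $+\infty$. As $\alpha\searrow\alpha_-$, it tends to $-\infty$ if $G$ has no parabolic element, and to $0$ otherwise.
\end{itemize}
\end{theorema}

In \cite{JT23} the two endpoints are written as $\underline\alpha=\inf_{g\neq1}\ell(g)/|g|$ and $\overline\alpha=\sup_{g\neq1}\ell(g)/|g|$, and these are asserted to equal $\alpha_-$ and $\alpha_+$. When that is so, the above is precisely their statement. The identification can fail, and then $\alpha_\pm$ are the only correct endpoints, see Remark~\ref{endpoints}.

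The proof in \cite{JT23} codes the Bowen-Series map \cite{BS79} by a finite Markov shift, contracts a level-2 large deviation principle, and identifies the rate function with a multifractal spectrum. For the coding and for the regularity in (b) it relies on \cite{JT22}, which extends work of Kesseb\"ohmer and Stratmann \cite{KS04}. There, cusps are treated through an induced map and the thermodynamic formalism for countable Markov shifts.

Our proof takes no result from these papers, and has two ingredients. First, $|g|$ is the number of geodesics of $G\partial R$ that separate $0$ from $g0$. This lets us compare $|\mathscr H_n(A)|$ directly with an orbital sum, so that Theorem~A follows from the regularity of $P$. Second, at a point $\xi\in\mathbb S^1$ the Bowen-Series map selects one of the sides of $R$ facing $\xi$, and the resulting discontinuities call for a Markov partition. We use all of these sides at once, with Lipschitz weights. The transfer operator then acts on Lipschitz functions, with spectral radius $e^{P(\beta)}$ and essential spectral radius at most $e^{P(\beta+1)}$. This gives analyticity in one step, whether or not there are cusps.

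Several ideas are borrowed. Cantrell and Tanaka \cite[Theorem~4.23]{CT21} obtain large deviations on word spheres from the Manhattan curve, which is our $P$. They require a metric quasi-isometric to a word metric, and so exclude cusps. The $C^1$ theorem of Reyes and Wang \cite{RW26} allows cusps, but compares lengths defined by Cartan projections. Counting walls and bounding grids of walls are familiar from cube complexes \cite{Sag95,Hag14}, and it was Series \cite{Ser86} who proved that cutting sequences are shortest. Estimates like Proposition~\ref{derivative} appear in \cite{KS04,JT23}. Transfer operators with smooth weights on overlapping branches, and bounds on their essential spectrum by a shifted pressure, go back to Ruelle \cite{Rue89,Rue90}. Our weights come from the Liouville measure, as do the invariant densities in \cite{AF91}. The free semigroup in Lemma~\ref{sign} follows the idea of Bishop and Jones \cite{BJ97}.

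Since $P$ coincides with the generalized Poincar\'e exponent of \cite{JT22}, the dimension formula in that paper turns \eqref{rate} into the expression for $I$ through Hausdorff dimensions given in \cite{JT23}. That expression is not part of Theorem~A, and we reprove neither it nor the refined bounds of \cite[Theorem~B]{JT23}.

Section~2 contains the geometry. Section~3 establishes the regularity of $P$, and so replaces the input from \cite{JT22}. Theorem~A is deduced in Section~4. We write $a\ll b$ if $a\le Cb$ for a constant $C$ depending only on $G$ and $R$, and $a\asymp b$ if $a\ll b\ll a$.

\section{Preliminaries}

In Section~\ref{walls} we describe word length in terms of walls. In Section~\ref{compare} we compare displacements, derivatives and sizes of shadows, and in Section~\ref{range} we characterize $\alpha_\pm$.

\subsection{Walls and cutting sequences}\label{walls}
We recall some standard facts \cite[Chapters~9 and 10]{Bea83}. The polygon $R$ has finitely many sides. Let $V\subset\mathbb S^1$ be its set of cusps (ideal vertices). Then $GV=\mathbb S^1\setminus\Lambda_c$ is the set of parabolic fixed points, and $R$ is compact if $V=\emptyset$.

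We call the sets $gR$ {\it tiles}, and the geodesics forming $G\partial R$ {\it walls}. The walls form a locally finite family, and the tiles are the closures of the complementary regions. Put a parabolic fixed point at $\infty$ in the upper half-plane. The tiles with this cusp then form a {\it row}: they are separated by vertical walls, they cover everything above some height, and they are shifted by the translations in $G$ that fix $\infty$.

For $s\in G_R$ let $W_s$ be the only wall that separates $0$ from $s0$. Then $R\cap W_s=R\cap sR$ is a side of $R$, and $\bar sW_s=W_{\bar s}$. Let $J_s\subset\mathbb S^1$ be the open arc cut off by $W_s$ on the side away from $0$. A word $s_1\cdots s_n$ in $G_R$ is {\it directed towards} $\xi\in\mathbb S^1$ if
\[\overline{s_1\cdots s_{k-1}}\,\xi\in J_{s_k}\quad\text{for }1\le k\le n .\]
The {\it shadow} $O(g)$ is the open set of points towards which some word representing $g$ is directed. Let $\mathscr W(g)$ be the set of walls that separate $0$ from $g0$.

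\begin{lemma}\label{count}
If a word of length $n$ represents $g$ and is directed towards $\xi$, then $|g|=n$ and the ray $[0,\xi)$ crosses every wall in $\mathscr W(g)$. The cutting sequence of any $\gamma\in\mathscr R$ is directed towards $\gamma^+$. We have $|g|=\#\mathscr W(g)$ for all $g\in G$.
\end{lemma}

\begin{proof}
Each step of a path of adjacent tiles $R,s_1R,s_1s_2R,\ldots$ crosses one wall, so $\#\mathscr W(g)\le|g|$. The word is directed towards $\xi$ exactly when each wall is crossed into the side whose open arc contains $\xi$. In that case no wall is crossed twice, so $n=\#\mathscr W(g)\le|g|\le n$, and the first claim follows. A geodesic in $\mathscr R$ crosses walls in this manner, and a small detour around a vertex crosses the same walls in the same directions. This is the second claim. For the third, apply both to the geodesic from $0$ through $g0$.
\end{proof}

\begin{lemma}\label{parallel}
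If $|g|=|h|$ and $O(g)\cap O(h)\neq\emptyset$, then $|\bar gh|\ll1$, and so $d(g0,h0)\ll1$.
\end{lemma}

\begin{proof}
Let $g\ne h$ and $\xi\in O(g)\cap O(h)$. By Lemma~\ref{count}, each of the sets $\mathscr A=\mathscr W(g)\setminus\mathscr W(h)$ and $\mathscr B=\mathscr W(h)\setminus\mathscr W(g)$ has $|\bar gh|/2$ elements. Any $W\in\mathscr A$ crosses any $W'\in\mathscr B$, because $0$, $g0$, $h0$ and the far end of $[0,\xi)$ lie in four different components of $\mathbb D\setminus(W\cup W')$. Fix such a pair, crossing at a vertex $z$.

There are finitely many vertices modulo $G$, so all angles between walls exceed some $\vartheta>0$. Take $r$ so large that a geodesic missing the ball of radius $r$ about $z$ subtends an angle less than $\vartheta/2$ at $z$. The number of walls meeting this ball has a bound independent of $z$. If $\#\mathscr A$ exceeded this bound, some $W_1\in\mathscr A$ and $W_1'\in\mathscr B$ would both miss the ball. The connected set $W_1\cup W_1'$ would then meet both $W$ and $W'$ while subtending an angle less than $\vartheta$ at $z$, which is impossible.
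\end{proof}

\subsection{Comparing displacements and derivatives}\label{compare}
For $\xi\in\Lambda_c$ let $\tau_n(\xi)\in G$ be the product of the first $n$ letters in the cutting sequence of the diameter ending at $\xi$.

\begin{prop}\label{derivative}
If $|g|=n\ge1$ and $\xi\in O(g)\cap\Lambda_c$, then
\[n^{-4}e^{\ell(g)}\ll|\bar g'\xi|\le e^{\ell(g)} .\]
\end{prop}

\begin{proof}
The Poisson kernel $|\bar g'\xi|$ is the exponential of the Busemann function: $\log|\bar g'\xi|$ is the limit of $d(0,z)-d(g0,z)$ as $z\to\xi$ along $[0,\xi)$. By the triangle inequality this limit lies between $\ell(g)-2D$ and $\ell(g)$, where $D$ is the distance from $g0$ to the ray. It suffices to show that $D\le2\log n+O(1)$, and by Lemma~\ref{parallel} we may assume $g=\tau_n(\xi)$.

Choose a $G$-invariant family of closed horodiscs, one at each parabolic fixed point, so small that each avoids $0$ and meets only the tiles of its own row. The part of $R$ outside them is bounded. Take $z\in[0,\xi)\cap gR$. If $z$ lies in no horodisc, then $d(z,g0)\ll1$. Otherwise let $y$ be the point where the ray enters a horodisc containing $z$, and put the base point of that horodisc at $\infty$. Up to the action of $G$ there are finitely many such pictures. From $y$ to $z$ the ray passes through $O(n)$ tiles of the row. Hence $|{\rm Re}(y-g0)|\ll n$ and ${\rm Im}\,y\asymp{\rm Im}\,g0\asymp1$, which gives $d(y,g0)\le2\log n+O(1)$.
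\end{proof}

\begin{cor}\label{shadow}
If $|g|=n\geq1$, then
\[e^{-\ell(g)}\ll|\{\xi\in\Lambda_c\colon\tau_n(\xi)=g\}|\le|O(g)|\ll n^4e^{-\ell(g)} .\]
\end{cor}

\begin{proof}
The interior of $gR$ contains a ball of fixed radius about $g0$, which subtends an angle $\gg e^{-\ell(g)}$ at $0$. If $[0,\xi)$ meets this ball, then $\tau_n(\xi)=g$. The last inequality follows from Proposition~\ref{derivative} and $\int_{O(g)}|\bar g'\xi|\,d\xi\le2\pi$.
\end{proof}

\subsection{The range of the growth rates}\label{range}
Let $E$ be the compact set of limit points of $\ell(g)/|g|$ as $|g|\to\infty$.

\begin{lemma}\label{closing}
We have $\alpha_-=\min E$ and $\alpha_+=\max E$.
\end{lemma}

\begin{proof}
Lemma~\ref{count} gives $\min E\le\alpha_-\le\alpha_+\le\max E$. Conversely, let $|h_k|\to\infty$ and $\ell(h_k)/|h_k|\to\alpha$. Along a subsequence, $h_k0\to\xi$ and $\bar h_k0\to\eta$ with $\xi,\eta\in\mathbb S^1$. Multiplying every $h_k$ on the left by a fixed element changes neither $\alpha$ nor $\eta$, and $G\xi$ is dense in $\mathbb S^1$. So we may assume that $\eta$ and $\xi$ are the endpoints of a geodesic in $\mathscr R$.

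For large $k$, $h_k$ is then hyperbolic, and its axis $\gamma_k$ converges to this geodesic. Thus $\gamma_k\in\mathscr R$, and $h_k$ has translation length $\ell(h_k)+O(1)$ as $k\to\infty$. The cutting sequence of $\gamma_k$ repeats a word of length $|h_k|$ that represents $h_k$. Therefore $\lim_nt_n(\gamma_k)/n=(\ell(h_k)+O(1))/|h_k|$, which tends to $\alpha$. Hence $\alpha_-\le\alpha\le\alpha_+$.
\end{proof}

\begin{remark}\label{endpoints}
Let $R$ be an ideal quadrilateral, and conjugate $G$ so that the origin moves far into a cusp of $R$. By Lemma~\ref{closing}, $\alpha_+$ does not change. But $\ell(s)\to\infty$ for a generator $s$ that does not fix this cusp, so eventually $\overline\alpha>\alpha_+$. For $\alpha_+<\alpha<\overline\alpha$ the set $\mathscr H_n([\alpha,+\infty))$ is empty for all large $n$, and no rate function can be finite at such $\alpha$.
\end{remark}

\section{The pressure function}

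Put $\beta_+=+\infty$ if $V=\emptyset$, and $\beta_+=1$ otherwise. The goal of this section is the next theorem, which corresponds to \cite[Main Theorem(b)]{JT22}.

\begin{theorem}\label{pressure}
The limit $P(\beta)$ exists for all $\beta\in\mathbb R$. The function $P$ is convex and differentiable, and $P(1)=0$. On $(-\infty,\beta_+)$ it is analytic and $P''>0$. If $V\neq\emptyset$, then $P=0$ on $[1,+\infty)$.
\end{theorem}

In Section~\ref{operator} we introduce the transfer operator, and in Section~\ref{exist} we relate it to $P$. Section~\ref{analytic} treats the interval $(-\infty,\beta_+)$, and Section~\ref{freeze} the point $\beta=1$ when there are cusps.

\subsection{A transfer operator}\label{operator}
For $\xi\in\mathbb S^1$, the map $z\mapsto(\xi+z)/(\xi-z)$ takes $\mathbb D$ to the right half-plane, and the geodesics ending at $\xi$ to horizontal lines. Let $a_s,b_s$ be the endpoints of the side $R\cap sR$ in anticlockwise order. The signed height of this side in the half-plane is
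\[\sigma_s(\xi)={\rm Im}\left(\frac{\xi+b_s}{\xi-b_s}-\frac{\xi+a_s}{\xi-a_s}\right).\]
It is positive exactly when $\xi\in J_s$, and $\sum_s\sigma_s=0$. For $x\in\mathbb S^1\setminus V$ we have
\begin{equation}\label{flux}
\sigma_s(sx)|s'x|=-\sigma_{\bar s}(x).
\end{equation}
Indeed, $s$ maps $a_{\bar s},b_{\bar s}$ to $b_s,a_s$, and the holomorphic functions $|s'x|(sx+sz)/(sx-sz)$ and $(x+z)/(x-z)$ of $z$ differ by a constant, since both have the Poisson kernel at $x$ as real part. On $\mathbb S^1\setminus V$ define
\[\rho=\sum_{s\in G_R}\max\{\sigma_s,0\}\quad\text{and}\quad w_s=\frac{\max\{\sigma_s,0\}}{\rho}.\]
Thus $w_s(\xi)$ is the proportion of the geodesics through $R$ towards $\xi$ that leave $R$ into $sR$. The arcs $J_s$ cover exactly $\mathbb S^1\setminus V$, so $\rho$ is positive and locally Lipschitz there. Near $v\in V$ we have $\rho(\xi)\asymp|\xi-v|^{-1}$.

Suppose $v\in V$ is an endpoint of $J_s$. By convexity of $R$ it is an endpoint of the side $R\cap sR$, so $\bar sv\in V$. Only two sides end at $v$. Hence exactly one arc $J_s$ abuts $v$ from each side, and
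\begin{equation}\label{one}
w_s=1\text{ on the part of $J_s$ close to $v$.}
\end{equation}

Let $X$ be the circle cut open at $V$. It is $\mathbb S^1$ if $V=\emptyset$, and a finite disjoint union of compact intervals otherwise. Let ${\rm Lip}(X)$ be the space of complex Lipschitz functions on $X$, with the norm $\|\varphi\|=\|\varphi\|_\infty+\|\varphi'\|_\infty$. By \eqref{one}, $w_s\in{\rm Lip}(X)$. For $\beta\in\mathbb R$ define
\[L_\beta\varphi(x)=\sum_{s\in G_R\colon sx\in J_s}w_s(sx)\,|s'x|^\beta\,\varphi(sx),\]
with one-sided limits understood on $\partial X$. The function $w_s\varphi$, extended by zero outside $J_s$, can jump only at endpoints of $J_s$ that lie in $V$, and $\bar s$ maps these into $V$. So $L_\beta$ is bounded on $C(X)$ and on ${\rm Lip}(X)$, and depends analytically on $\beta$. From \eqref{flux} and $\sum_s\sigma_s=0$ we get
\begin{equation}\label{invariant}
L_1\rho=\rho\quad\text{on }\mathbb S^1\setminus V.
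\end{equation}

By Lemma~\ref{count}, the iterates are given on $\Lambda_c$ by
\[L_\beta^n\varphi(x)=\sum_{|g|=n}w_g(gx)\,|g'x|^\beta\,\varphi(gx),\qquad
w_g(\xi)=\sum\prod_{k=1}^nw_{s_k}(\overline{s_1\cdots s_{k-1}}\,\xi),\]
where the last sum is over the words $s_1\cdots s_n$ that represent $g$ and are directed towards $\xi$. Note that $\sum_{|g|=n}w_g=1$, and that $w_g$ vanishes off $O(g)$ and is locally bounded away from $0$ on $O(g)$.

The geodesic flow on $\mathbb D/G$ is ergodic \cite{Hop36}. So the ray $[0,\xi)$ has dense image in the unit tangent bundle for almost every $\xi$. For such $\xi$ and every $x\in\mathbb S^1$, there are $g_k\in G$ with
\begin{equation}\label{hopf}
\bar g_k\xi\to x\quad\text{and}\quad\bar g_k0\to-x .
\end{equation}
Let $D_x$ be the closed half-circle centered at $x$. Since $|g'y|=(1-|\bar g0|^2)/|y-\bar g0|^2$, for large $k$ we have
\begin{equation}\label{arc}
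\xi\in g_kD_x\quad\text{and}\quad|g_kD_x|\ll e^{-\ell(g_k)}\to0 .
\end{equation}

\begin{lemma}\label{irreducible}
If $\varphi\in C(X)$ is non-negative and not identically zero, then there exists $m\geq1$ such that $\sum_{n=1}^mL_\beta^n\varphi>0$ on $X$ for all $\beta$.
\end{lemma}

\begin{proof}
Let $x\in X$. Choose $\xi\in\Lambda_c$ with $\varphi(\xi)>0$, and $g_k$ as in \eqref{hopf}. By \eqref{arc}, $g_kx\to\xi$. For large $k$ the ray from $\bar g_k0$ to $x$ meets the interior of $R$. The ray $[0,g_kx)$ then meets the interior of $g_kR$, so $g_kx\in O(g_k)$. Hence $L_\beta^n\varphi(x)>0$ for $n=|g_k|$. The lemma follows by compactness of $X$.
\end{proof}

\subsection{Existence and sign of the pressure}\label{exist}

\begin{lemma}\label{radius}
The limit $P(\beta)$ exists, and $e^{P(\beta)}$ is the spectral radius of $L_\beta$ on $C(X)$. The function $P$ is convex and non-increasing, and $P(1)=0$.
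\end{lemma}

\begin{proof}
Fix $\beta$, and write $\approx$ for equality up to factors bounded by a polynomial in $n$. A change of variables, Proposition~\ref{derivative}, Lemma~\ref{parallel} and Corollary~\ref{shadow} give
\[\int L_\beta^n1\,dx=\int\sum_{|g|=n}w_g(\xi)|\bar g'\xi|^{1-\beta}d\xi\approx\int e^{(1-\beta)\ell(\tau_n(\xi))}d\xi\approx Z_n(\beta).\]
Since $w_g\le1$, Proposition~\ref{derivative} also bounds $L_\beta^n1$ pointwise by a polynomial times $Z_n(\beta)$. So $Z_n(\beta)\approx\|L_\beta^n1\|_\infty$, which is the norm of $L_\beta^n$ on $C(X)$, and the spectral radius formula applies. Each $\log Z_n$ is convex and decreasing. For $\beta=1$ the integrals equal $2\pi$.
\end{proof}

\begin{lemma}\label{sign}
If $V\ne\emptyset$, then $P>0$ on $(-\infty,1)$ and $P=0$ on $[1,+\infty)$. In all cases, $P(\beta+1)<P(\beta)$ for $\beta<\beta_+$.
\end{lemma}

\begin{proof}
If $V=\emptyset$, then $|g|\ll\ell(g)$ by the \v Svarc-Milnor lemma, and the last claim follows. Let $V\neq\emptyset$. The $n$-th tile after $R$ in the row at a cusp is $gR$ with $|g|=n$ and $\ell(g)\le2\log n+O(1)$. Hence $P\ge0$, and so $P=0$ on $[1,+\infty)$.

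Let $0\le\beta<1$ and $T>0$. By \eqref{arc} and Vitali's covering theorem, there is a finite set $F\subset G$ with $\ell\ge T$ on $F$ such that the arcs $gD_1$, $g\in F$, are pairwise disjoint, lie in the interior of $D_1$, have total length at least $1$, and satisfy $|gD_1|\ll e^{-\ell(g)}$. The first two properties imply that $F$ freely generates a semigroup. The last two give $\sum_{g\in F}e^{-\beta\ell(g)}\gg e^{(1-\beta)T}$. For large $T$ we can therefore find $t>0$ with
\[\sum_{g\in F}e^{-\beta\ell(g)-t|g|}\ge1 .\]
Both $\ell$ and $|\cdot|$ are subadditive, so the same sum taken over the semigroup diverges. Thus $\sum_ne^{-tn}Z_n(\beta)=+\infty$, and $P(\beta)\ge t>0$. The remaining claims follow from monotonicity and convexity.
\end{proof}

\subsection{Analyticity and strict convexity}\label{analytic}
Put $\lambda_\beta=e^{P(\beta)}$.

\begin{lemma}\label{spectral}
Let $\beta<\beta_+$. Then $\lambda_\beta$ is an isolated, algebraically simple eigenvalue of $L_\beta$ on ${\rm Lip}(X)$, with an eigenfunction $h_\beta>0$. There is a probability measure $\nu_\beta$ of full support on $X$ such that $L_\beta^*\nu_\beta=\lambda_\beta\nu_\beta$.
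\end{lemma}

\begin{proof}
The product rule gives $(L_\beta\varphi)'=L_{\beta+1}\varphi'+K\varphi$ almost everywhere, with $K$ bounded for $\|\cdot\|_\infty$. By induction, there are constants $C_n$ such that
\[\|L_\beta^n\varphi\|\le r_n\|\varphi\|+C_n\|\varphi\|_\infty,\qquad r_n=\|L_{\beta+1}^n1\|_\infty .\]
The unit ball of ${\rm Lip}(X)$ is compact in $C(X)$. Under these two conditions, Hennion's theorem \cite{Hen93} states that the essential spectral radius on ${\rm Lip}(X)$ is at most $\liminf r_n^{1/n}$. This equals $\lambda_{\beta+1}$, which is less than $\lambda_\beta$ by Lemma~\ref{sign}. So the spectrum outside the disc of radius $\lambda_{\beta+1}$ consists of isolated eigenvalues of finite multiplicity. By Lemma~\ref{radius}, none of them exceeds $\lambda_\beta$ in modulus, while the spectral radius on ${\rm Lip}(X)$ is at least $\lambda_\beta$. Hence some eigenvalue has modulus $\lambda_\beta$. The modulus $h_\beta$ of a corresponding eigenfunction satisfies $\lambda_\beta h_\beta\le L_\beta h_\beta$.

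By Lemma~\ref{irreducible}, $L_\beta1>0$. The Schauder-Tychonoff theorem, applied to $\nu\mapsto L_\beta^*\nu/\nu(L_\beta1)$, gives a probability measure with $L_\beta^*\nu_\beta=\kappa\nu_\beta$, where $0<\kappa\le\lambda_\beta$. It has full support by Lemma~\ref{irreducible}. Integrating $\lambda_\beta h_\beta\le L_\beta h_\beta$ yields $\kappa=\lambda_\beta$ and $L_\beta h_\beta=\lambda_\beta h_\beta$.

Again by Lemma~\ref{irreducible}, a non-negative eigenfunction for $\lambda_\beta$ has no zeros. So $h_\beta>0$, and any real eigenfunction $\varphi$ for $\lambda_\beta$ equals $\min(\varphi/h_\beta)\cdot h_\beta$. Finally, $(L_\beta-\lambda_\beta)\varphi=h_\beta$ has no solution, because $\nu_\beta(h_\beta)>0$.
\end{proof}

\begin{prop}\label{convex}
On $(-\infty,\beta_+)$, $P$ is analytic and $P''>0$.
\end{prop}

\begin{proof}
An isolated simple eigenvalue and its eigenfunction continue analytically in the parameter \cite[Chapter~VII, \S1.3]{Kat76}. For nearby real $\beta$ the continued eigenfunction is real and still positive, so its eigenvalue is the spectral radius $\lambda_\beta$. Thus $P$ is analytic, and locally we may take $h_\beta$ analytic in $\beta$.

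Put $u=\partial_\beta\log h_\beta$, $\dot u=\partial_\beta u$, and
\[q_s(x)=\frac{w_s(sx)|s'x|^\beta h_\beta(sx)}{\lambda_\beta h_\beta(x)},\qquad
\psi_s(x)=\log|s'x|+u(sx)-u(x)-P'(\beta).\]
Then $\sum_sq_s=1$ and $\partial_\beta q_s=q_s\psi_s$. Differentiating the sum twice gives
\[P''(\beta)=\sum_sq_s(x)\psi_s(x)^2+\sum_sq_s(x)\dot u(sx)-\dot u(x).\]
We integrate against $h_\beta\nu_\beta$. The last two terms cancel since $L_\beta^*\nu_\beta=\lambda_\beta\nu_\beta$, and so
\[P''(\beta)\,\nu_\beta(h_\beta)=\int\sum_sq_s\psi_s^2\,h_\beta\,d\nu_\beta .\]

Suppose $P''(\beta)=0$. As $\nu_\beta$ has full support, each $\psi_s$ vanishes on $\bar sJ_s\setminus V$. Note that $P'(\beta)\le P(\beta+1)-P(\beta)<0$.

If $V=\emptyset$, let $x$ be an endpoint of $W_{\bar s}$, so that $sx$ is an endpoint of $W_s$. Then $x\in\partial(\bar sJ_s)$ and $sx\in\partial(sJ_{\bar s})$. By continuity, $0=\psi_s(x)+\psi_{\bar s}(sx)=-2P'(\beta)$, a contradiction.

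If $V\ne\emptyset$, summing $\psi_s=0$ along directed words shows that $\log|g'x|-nP'(\beta)$ is bounded, uniformly over all $n$ and all non-zero terms of $L_\beta^n1(x)$, $x\in\Lambda_c$. So $P$ is affine on $\mathbb R$ with slope $P'(\beta)<0$, which contradicts $P\ge0$.
\end{proof}

\subsection{Differentiability in the presence of cusps}\label{freeze}
The next lemma, together with Lemmas~\ref{radius} and \ref{sign} and Proposition~\ref{convex}, completes the proof of Theorem~\ref{pressure}.

\begin{lemma}
If $V\neq\emptyset$, then $P(\beta)=o(1-\beta)$ as $\beta\nearrow1$.
\end{lemma}

\begin{proof}
Let $0\le\beta<1$, so that $\lambda_\beta>1$. All implied constants below are independent of $\beta$. Choose $N\geq1$ such that at every cusp, the shift of the row by $N$ tiles is realized by an element of $G$. A point $v\in\partial X$ is a cusp together with a choice of side. Let $p=p_v$ be the parabolic element that shifts the row at $v$ by $N$ tiles towards that side. Then $|p|=N$ and $|p'v|=1$. By \eqref{one}, $w_p=1$ on a small interval $U=U_v$ around $v$ in $X$, and $pU\subset U$. The other weights $w_g$ with $|g|=N$ vanish on $U$.

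We first claim that
\begin{equation}\label{defect}
|L_\beta^N\rho-\rho|\ll1-\beta\quad\text{on }\mathbb S^1\setminus V.
\end{equation}
By \eqref{invariant} we may replace the second $\rho$ by $L_1^N\rho$. By the mean value theorem in $\beta$, it is then enough to check that $w_g(\xi)\rho(\xi)\log|\bar g'\xi|$ is bounded for $|g|=N$. Outside the sets $U_v$, $\rho$ is bounded. On $U_v$ only $g=p$ matters, and there $\bigl|\log|\bar p'\xi|\bigr|\ll|\xi-v|\asymp1/\rho(\xi)$. This proves \eqref{defect}.

Next we estimate $\nu_\beta(\rho)$. For Borel sets $B\subset U$, the eigenvalue equation reads
\[\lambda_\beta^N\nu_\beta(pB)=\int_B|p'|^\beta d\nu_\beta .\]
In particular $\nu_\beta(\{v\})=0$. Put $\varDelta=U\setminus pU$. The arcs $p^k\varDelta$, $k\ge0$, partition $U\setminus\{v\}$. Since $p$ is parabolic, $|(p^k)'|\asymp(k+1)^{-2}$ on $\varDelta$, and $\rho\asymp k+1$ on $p^k\varDelta$. Hence
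\[\int_U\rho\,d\nu_\beta\asymp\nu_\beta(\varDelta)\sum_{k\geq0}(k+1)^{1-2\beta}\lambda_\beta^{-Nk} .\]
Apply Lemma~\ref{irreducible} to a fixed continuous $\varphi$ with $0\le\varphi\le1_{\varDelta}$. By compactness, $\sum_{n\le m}L_\beta^n\varphi\gg1$ for $\beta\in[0,1]$, and integration gives $\nu_\beta(\varDelta)\gg1$. So $\nu_\beta(\rho)$ is finite. Moreover, $\nu_\beta(\rho)\to+\infty$ as $\beta\nearrow1$, because $\lambda_\beta\to1$ and the harmonic series diverges. Integrating \eqref{defect} against $\nu_\beta$, we conclude that
\[0<NP(\beta)\le\lambda_\beta^N-1\ll\frac{1-\beta}{\nu_\beta(\rho)}=o(1-\beta).\qedhere\]
\end{proof}

\section{Large deviations}

In Section~\ref{ldp} we obtain a large deviation principle for orbital sums, and in Section~\ref{final} we deduce Theorem~A from it.

\subsection{Large deviations for orbital sums}\label{ldp}
Define probability measures on $\mathbb R$ by
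\[\mu_n=\frac1{Z_n(1)}\sum_{|g|=n}e^{-\ell(g)}\delta_{\ell(g)/n}.\]
Let $g$ range over the elements with $|g|=n$ and $\ell(g)/n\in A$. Then $\mathscr H_n(A)$ contains the disjoint sets $\{\tau_n=g\}$, and by Lemma~\ref{count} it is covered by the shadows $O(g)$. So Corollary~\ref{shadow} gives, for every $A\subset\mathbb R$,
\begin{equation}\label{sandwich}
\mu_n(A)\ll\frac{|\mathscr H_n(A)|}{Z_n(1)}\ll n^4\mu_n(A).
\end{equation}
By Theorem~\ref{pressure}, $\log Z_n(1)=o(n)$, and the limit
\[\lim_{n\to\infty}\frac1n\log\int e^{n\theta\alpha}\,d\mu_n(\alpha)=P(1-\theta)\]
is a finite, differentiable function of $\theta\in\mathbb R$. Its Legendre transform is the function $I$ of \eqref{rate}. Under exactly these hypotheses, the G\"artner-Ellis theorem \cite[Theorem~2.3.6]{DZ98} states that for every Borel set $A$,
\begin{equation}\label{GE}
-\inf_{{\rm int}A}I\le\liminf_{n\to\infty}\frac1n\log\mu_n(A)\le\limsup_{n\to\infty}\frac1n\log\mu_n(A)\le-\inf_{{\rm cl}A}I .
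\end{equation}

\subsection{Proof of Theorem~A}\label{final}
We begin with (b). The function $I$ is convex and lower semicontinuous, and $I\geq0$ since $P(1)=0$. If $\alpha\in E$, then $P(\beta)\ge-\beta\alpha$ for all $\beta$, so $I(\alpha)\le\alpha$. If $\alpha\notin E$, then $\mu_n$ vanishes on a fixed neighborhood of $\alpha$ for all large $n$, so $I(\alpha)=+\infty$ by \eqref{GE}. Thus $\{I<+\infty\}=E$. This set is convex, so it equals $[\alpha_-,\alpha_+]$ by Lemma~\ref{closing}. A finite, convex, lower semicontinuous function on a compact interval is continuous.

By Theorem~\ref{pressure}, $-P'$ is a decreasing analytic diffeomorphism from $(-\infty,\beta_+)$ onto a non-empty open interval, whose closure contains all values of $-P'$. By \eqref{rate}, $I$ is finite on this interval and infinite outside its closure. The interval is therefore $(\alpha_-,\alpha_+)$. Let $\alpha\mapsto\beta(\alpha)$ be the inverse map. The supremum in \eqref{rate} is attained at $\beta(\alpha)$, so $I$ is analytic on $(\alpha_-,\alpha_+)$, with
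\[I'(\alpha)=1-\beta(\alpha)\quad\text{and}\quad I''(\alpha)=\frac1{P''(\beta(\alpha))}>0 .\]
We have $\beta(\alpha)\to-\infty$ as $\alpha\nearrow\alpha_+$, and $\beta(\alpha)\to\beta_+$ as $\alpha\searrow\alpha_-$. This gives the stated limits of $I'$. Finally, $I(\alpha)=0$ holds if and only if $P(\beta)\ge P(1)-\alpha(\beta-1)$ for all $\beta$, that is, if and only if $\alpha=-P'(1)=\alpha_G$.

For (a), let $A$ be a non-degenerate interval that meets $(\alpha_-,\alpha_+)$. Then ${\rm int}A\cap(\alpha_-,\alpha_+)$ is dense in ${\rm cl}A\cap[\alpha_-,\alpha_+]$. By (b), both infima in \eqref{GE} equal $\inf_AI$, and \eqref{sandwich} yields (a).\qed

\begin{remark}
Since $\alpha_G$ is the only zero of $I$, \eqref{sandwich}, \eqref{GE} and the Borel-Cantelli lemma show that for almost every $\xi$, we have $t_n(\gamma)/n\to\alpha_G$ for all $\gamma\in\mathscr R$ with $\gamma^+=\xi$.
\end{remark}

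\end{document}
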